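\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathcal C}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\M{{\overline{\mathcal M}}}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\bb{{\mathbf b}}
\def\t{{\mathbf t}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\vv{{\mathbf v}}
\def\w{{\mathbf w}}
\def\gL{\Lambda}
\def\eps{\epsilon}
\def\ev{\operatorname{ev}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\Sym{\operatorname{Sym}}
\def\llan{\Big\langle\!\!\Big\langle}
\def\rran{\Big\rangle\!\!\Big\rangle}
\newcommand{\head}[1]{\par\medskip{\tt #1}}

\title[The permutation-equivariant cone]{The permutation-equivariant cone\\ over the integers\\ and in oriented cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
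We show that the range of the permutation-equivariant big J-function of a projective manifold is overruled in every oriented cohomology theory of stacks with power operations. The ancestor--descendant correspondence holds in the same generality, in all genera. This covers algebraic and topological K-theory over the integers, torsion included, and Morava E-theories of all heights. For the point target we compute the range explicitly.
\end{abstract}

\maketitle

\section*{Oriented theories}

In \cite[Theorem 2]{G7}, Givental described the range $\L$ of the big J-function of permutation-equivariant quantum K-theory as a union of subspaces $(1-q)S_\tau^{-1}\K_+$. His proof uses the adelic characterization \cite{GT}, hence Kawasaki's formula, and yields a statement about $K^0(X)\otimes\QQ$. It was refined in \cite{G10} and by Tang \cite{Ta}, who extended the ancestor--descendant correspondence of \cite{G7} to all permutable inputs and deduced the ruling from it. These works handle equivariant classes through their traces, and so need rational coefficients. In cobordism theory the overruled cone is likewise known over $\QQ$ \cite{CG2}. In integral K-theory and in Morava-local theories, Abouzaid, McLean and Smith \cite{AMS} constructed non-equivariant invariants and proved a splitting axiom for them.

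We will prove that the description of $\L$ holds integrally, and that it is not special to K-theory. It is valid, with $1-q$ replaced by an Euler class, in every theory satisfying the axioms below (Theorem 2). Among these are algebraic and topological K-theory with coefficients in a filtered $\lambda$-ring, which may have torsion, and Morava E-theories (Theorem 3). Traces, dual bases, the inclusion--exclusion formula and the usual string equation are all unavailable in this generality. Their place is taken by a telescoping sum, an invariant section without zeros, and a corrected string equation. The target $X$ is projective throughout; we do not treat non-algebraic K\"ahler manifolds.

A {\em stack} will mean a quotient $[U/G]$ of a quasi-affine derived scheme of finite type over $\CC$ by a reductive group. Fiber products and zero loci are derived. We write $Y^{(n)}=[Y^n/S_n]$ and $B=B\mathbb G_m$, and denote by $q$ the universal line bundle on $B$. A map is {\em admissible} if it is quasi-smooth, and is a finite map followed by a base change of a smooth proper map of smooth stacks. The fibers of the latter may be orbifolds. Admissibility is preserved by base change, products, and $f\mapsto f^{(n)}$. An {\em oriented theory with power operations} is subject to five axioms.

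\smallskip
(A1) $E$ is a contravariant functor from stacks to commutative rings, taking finite disjoint unions to products. Admissible maps have additive push-forwards obeying base change and the projection formula. We have $\id_*=\id$, and $(gf)_*=g_*f_*$ if all three maps are admissible.

\smallskip
(A2) A class on $Y\times\PP^1$ has equal restrictions to $Y\times0$ and $Y\times\infty$.

\smallskip\noindent
The {\em Euler class} $e(V)$ of a vector bundle is the push-forward of $1$ from the zero locus of a section. By (A2) it does not depend on the section, so it vanishes if some section has no zeros. It is multiplicative in direct sums. Also by (A2), a characteristic class takes the same value on an extension as on the direct sum. For $a\in E(Y\times B^r)$ and line bundles $A_i$ on a stack over $Y$, we denote the pull-back of $a$ by $a(A_1,\dots,A_r)$.

\smallskip
(A3) $e(q_1q_2)=e(q_1)+e(q_2)\,u(q_1,q_2)$ for some $u\in E(B^2)$.

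\smallskip
(A4) There are maps $P_n:E(Y)\to E(Y^{(n)})$, with $P_0=1$ and $P_1=\id$, which preserve products and $1$ and commute with pull-backs and push-forwards. The class $P_{i+j}(a)$ restricts to $P_i(a)\times P_j(a)$, the class $P_{mn}(a)$ restricts to $P_m(P_n(a))$, and the {\em binomial formula} holds:
\[ P_n(a+b)=\sum_{i+j=n}\tr\big(P_i(a)\times P_j(b)\big).\]
Here $\tr$ is the push-forward along $Y^{(i)}\times Y^{(j)}\to Y^{(n)}$.

\smallskip
(A5) Each $E(Y)=F^0\supset F^1\supset\cdots$ has a complete separated multiplicative filtration, preserved by pull-backs and push-forwards, with $P_n(F^p)\subset F^{np}$. For effective curve classes $d$ of $X\subset\PP^N$, of degree $|d|$, there are Novikov monomials $Q^d\in F^{|d|}E(pt)$, multiplicative in $d$, with $P_n(Q^d)=Q^{nd}$.

\smallskip
In K-theory, $e(q)=1-q^{-1}$, $u=q_1^{-1}$, and $P_n$ is the external tensor power. In general (A4) implies $P_n(e(V))=e(V^{(n)})$. Put
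\[ z:=e(q^{-1}),\]
and let $\Sigma\subset E(B)$ be the multiplicative set generated by $e(q^r)$, $r\neq0$.

The next two lemmas adapt familiar facts. The first is the regularity property of global group laws \cite{Hau}, and the second is the blow-up formula of algebraic cobordism \cite{LM}.

\head{Lemma 1.} {\em For $a\in E(Y\times B)$ there is a unique $a'$ with $a(q)-a(1)=e(q)a'$. If $a\in F^p$, then $a'\in F^p$.}

\head{Proof.} Compactify the line bundle $q$ to a $\PP^1$-bundle $\pi$ with sections $s_0,s_\infty$. The bundle $A=\O(s_0)=\O(s_\infty)\otimes q$ restricts to $q$ on $s_0$ and to $1$ on $s_\infty$. Hence
\[ \pi_*\big(e(A)a(A)\big)=a(q),\qquad \pi_*\big(e(Aq^{-1})a(A)\big)=a(1).\]
By (A3) we may take $a'=\pi_*(u(Aq^{-1},q)a(A))$. The first formula recovers any class from its product with $e(q)$, which proves uniqueness. \qed

\medskip
In particular $e(q)$ divides each $e(q^r)$. Applying automorphisms of $B$ and $B^2$, we see that $a$ is uniquely of the form $a(1)+za''$, and that there is a unique {\em divided difference} $\partial a\in E(Y\times B^2)$ with
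\begin{equation}\label{dd} a(q_1)-a(q_2)=e(q_1^{-1}q_2)\,\partial a(q_1,q_2).\end{equation}
Both operations are additive and preserve the filtration.

For a vector bundle $N$ of positive rank, let $\PP(N)$ be the bundle of lines in it, and define the characteristic class
\[ \beta(N):=-\int_{\PP(N\oplus1)}u(\O(1),\O(-1)),\]
where $\int$ is the push-forward to the base. In K-theory $\beta=0$.

\head{Lemma 2.} {\em (a) If $c:\tilde Y\to Y$ is the blow-up of a smooth stack along a smooth closed substack $i:Z\to Y$ with normal bundle $N$, then $c_*1=1+i_*\beta(N)$.

(b) Let $N$ be a bundle on a stack over $B$. If $e(\O_{\PP(N)}(-1))$ becomes invertible on inverting $\Sigma$, then so does $e(N)$, and}
\[ \int_{\PP(N)}\frac1{e(\O(-1))}=\frac1{e(N)}+\beta(N).\]

\head{Proof.} (a) Blow up $Y\times\PP^1$ along $Z\times0$. The fiber over $0$ is $\tilde Y+D$ with $D=\PP(N\oplus1)$, and it is linearly equivalent to $Y\times\infty$. On $D$, the bundles $\O(\tilde Y)$ and $\O(D)$ restrict to $\O(1)$ and $\O(-1)$. Apply (A3) to them and push forward to $Y$. The result is $1=c_*1-i_*\beta(N)$.

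(b) Apply (a) to the zero section of the universal bundle $N$ over $BGL_r$. The blow-up is the zero locus, in the fiber product of $\PP(N)$ and $N$, of a section of $N/\O(-1)$. Restricting to the zero section, we get
\[ \int_{\PP(N)}e(N/\O(-1))=1+e(N)\beta(N).\]
By base change this holds for any $N$. Now substitute $e(N/\O(-1))=e(N)/e(\O(-1))$. \qed

\section*{The J-function}

Let $X_{g,n,d}$ be the derived moduli stack of stable maps \cite{STV}. It is quasi-smooth, and open in the derived mapping stack over the smooth Artin stack $\mathfrak M$ of prestable curves with components labeled by degrees \cite{Co}. We use two standard properties (see \cite{MR}). A boundary stratum pulled back from $\mathfrak M$ is the fiber product over $X$ of the moduli stacks of its pieces, and forgetting a marked point gives the universal curve.

A {\em type} is a pair $\delta=(d,n)$, and its {\em weight} is $|\delta|=|d|+n$. There are finitely many types of each weight. Put
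\[ M_{g,k}^\delta:=[X_{g,k+n,d}/S_n],\]
which is empty in the unstable cases. We call the first $k$ points {\em distinguished}.

Each such stack, and its quotient by permutations of distinguished points, is finite over a smooth proper Deligne--Mumford stack $W$. In genus $0$, which is all that Theorem 2 needs, take the corresponding stack for the target $\PP^N$. In higher genus take Kresch's embedding \cite{Kr}. It is given by sections of bundles built from direct images of powers of a polarization of the universal curve, and by Serre vanishing sufficiently twisted sections extend to the derived stack. A quasi-smooth map $Y\to Z$ between stacks with this finiteness property is admissible, since it factors through $W\times Z$.

The loop space and the space of inputs are
\[ \K:=\varprojlim_p\,\Sigma^{-1}(\K_+/F^p),\qquad \K_+:=E(X\times B).\]
In K-theory these consist, modulo each $F^p$, of rational functions of $q$ with poles at $0$, $\infty$ and roots of unity, and of Laurent polynomials. For $\t\in F^1\K_+$, let $\t^\delta\in F^{|\delta|}E(M^\delta_{g,k})$ be $Q^d$ times the pull-back of $P_n(\t)$ by the map to $(X\times B)^{(n)}$ given by $(\ev_i,L_i)$, $i>k$. In genus $0$ we write
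\[ \llan a\rran_k:=\sum_\delta(\ev_1)_*\big(a\,\t^\delta\big),\qquad \ev_1:M_{0,k}^\delta\to X.\]

We need to invert $e(q^{-1}L_1^{-1})$, the analogue of $1-qL_1$. Some power $L_1^{-r}$ comes from a projective variety, namely the coarse moduli space for the target $\PP^N$. There it is a ratio of globally generated line bundles. A globally generated $A$ has $e(A)^s=e(A^{\oplus s})=0$ for large $s$, so $e(L_1^{-r})$ is nilpotent by (A3) and Lemma 1. By (A3) again, $e(q^{-r}L_1^{-r})$ differs from $e(q^{-r})$ by a nilpotent, and it is divisible by $e(q^{-1}L_1^{-1})$. Thus
\begin{equation}\label{inv} \frac1{e(q^{-1}L_1^{-1})}=\frac{\phi(L_1,q)}{\sigma},\qquad \phi\in E(B^2),\ \sigma\in\Sigma,\end{equation}
and one pair $\phi,\sigma$ serves for any finite set of moduli stacks.

Define the {\em big J-function}, and two operators $\K_+\to\K$, by
\begin{align*}
\J(\t)&:=z+\t+\llan\frac1{e(q^{-1}L_1^{-1})}\rran_1,\\
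S_\t^{-1}\y&:=\y+\llan\frac{\ev_2^*\y(q)}{e(q^{-1}L_1^{-1})}\rran_2,\qquad
T_\t\,\x:=\x+\llan\frac{\ev_2^*\x(L_2)}{e(q^{-1}L_1^{-1})}\rran_2.
\end{align*}
The operator $S_\t^{-1}$ is $E(B)$-linear, and $T_\t\x$ is the term of degree one in the binomial expansion of $\J(\t+\x)$. We also set
\[ [S_\t^{-1}\y]_+:=\y+\llan\ev_2^*\partial\y(q,L_1^{-1})\rran_2\in\K_+.\]
In K-theory this is the Laurent polynomial part of $S_\t^{-1}\y$.

Call a map a {\em contraction} if it turns congruences modulo $F^p$ into congruences modulo $F^{p+1}$. By completeness, the identity plus a contraction is bijective, with an inverse of the same form. In particular, $\y\mapsto[S_\t^{-1}\y]_+$ is a bijection of each of the sets $\K_+$, $F^1\K_+$ and $1+F^1\K_+$.

\section*{Ancestors and descendants}

Suppose $2g-2+k+m>0$, and let $S_m$ permute the last $m$ of $k+m$ distinguished points. Evaluation at the first $k$ points and stabilization give a map
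\[ \rho:[M^\delta_{g,k+m}/S_m]\to X^k\times[\M_{g,k+m}/S_m].\]
Let $\bar L_i$ be the cotangent lines pulled back from $\M_{g,k+m}$. We also allow the unstable case $(g,k,m)=(0,1,1)$, in which $\rho:=\ev_1$ and $\bar L_2:=L_1^{-1}$.

For $\x\in\K_+$, let $\x(L)^{\otimes m}$ be the pull-back of $P_m(\x)$ by $(\ev_i,L_i)$, $k<i\leq k+m$. For any stack of parameters $Z$ and any $\phi\in E(B^k\times Z)$, put
\[ \llan\phi;\x(L)\rran_{g,k,m}:=\sum_\delta\rho_*\big(\phi(L_1,\dots,L_k)\,\x(L)^{\otimes m}\,\t^\delta\big).\]
The same notation with $\bar L$ in place of $L$ after the semicolon defines ancestor correlators.

\head{Theorem 1.} {\em Let $\t\in F^1\K_+$, $\y\in\K_+$ and $\x=[S_\t^{-1}\y]_+$. Then}
\[ \llan\phi;\y(\bar L)\rran_{g,k,m}=\llan\phi;\x(L)\rran_{g,k,m}.\]

\medskip
In rational K-theory, for $\t$ independent of $q$ and after taking Euler characteristics, this is the identity behind the quantization formulas of \cite[Theorem 1]{G7} and \cite{Ta}.

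\head{Proof.} Work modulo $F^{p+1}$. List the non-zero types of weight at most $p$ as $\eps_1,\dots,\eps_r$, in order of non-decreasing weight.

For $k<i\leq k+m$, an {\em $i$-tail} is a genus $0$ subcurve, cut off by one node, which contains the $i$th point and no other distinguished point. By our assumption on $(g,k,m)$, two tails cannot cover the curve. Hence the $i$-tails are nested, and tails for different $i$ are disjoint. By stability, a larger tail has strictly larger weight. So a curve has at most one $i$-tail of type $\eps_a$, and the curves which have one form a smooth divisor in $\mathfrak M$. Let $D_{i,a}$ be its preimage, and put
\[ \ell_{i,a}:=L_i\otimes\O(-D_{i,1}-\cdots-D_{i,a}).\]
Then $\ell_{i,0}=L_i$ and $\ell_{i,r}=\bar L_i$. In the stable case the latter is the comparison formula of \cite{KM}. In the case $(0,1,1)$ it is the relation $L_1L_2=\O(\sum_aD_{2,a})$, cf.\ \cite{LP}. Both are canonical isomorphisms on $\mathfrak M$.

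Over $D_{i,a}$, regard the tail as a point of $M_{0,2}^{\eps_a}$ whose first point is the node. Let $L_1^{tail}$ and $L_i'$ be the cotangent lines at this node to the tail and to the rest of the curve. The divisors $D_{i,b}$ with $b<a$ cut out on $D_{i,a}$ exactly the nodes separating the two distinguished points of the tail. The two-point relation on the tail, together with $\O(-D_{i,a})|_{D_{i,a}}=L_1^{tail}L_i'$, therefore gives
\begin{equation}\label{res} \ell_{i,a-1}=(L_1^{tail})^{-1},\qquad \ell_{i,a}=L_i'\qquad\text{on }D_{i,a}.\end{equation}

By \eqref{dd}, we have in $E(X\times B^{r+1})$ the telescoping sum
\[ \y(\ell_r)=\y(\ell_0)+\sum_{a=1}^re(\ell_a^{-1}\ell_{a-1})\,\partial\y(\ell_a,\ell_{a-1}).\]
Apply $P_m$, expand by the binomial formula, and pull back by the maps $(\ev_i,\ell_{i,0},\dots,\ell_{i,r})$. This writes $\y(\bar L)^{\otimes m}$ as a sum over $m=m_0+\cdots+m_r$ of transfers from $[M_{g,k+m}^\delta/\prod_aS_{m_a}]$. In such a term the $m$ points are divided into groups $I_0,\dots,I_r$, and the Euler classes combine into that of $\bigoplus_{a>0}\bigoplus_{i\in I_a}\O(D_{i,a})$. The canonical section of this bundle has zero locus
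\[ D=M'\times_{\prod_{a>0}X^{(m_a)}}\prod_{a>0}\big(M_{0,2}^{\eps_a}\big)^{(m_a)},\qquad M'=\Big[M_{g,k+m}^{\delta'}\Big/\prod_{a\geq0}S_{m_a}\Big],\]
where $\delta'=\delta-\sum_{a>0}m_a\eps_a$. So the term is a push-forward from $D$.

By (A4), $\t^\delta$ restricts on $D$ to $\t^{\delta'}\prod_{a>0}P_{m_a}(\t^{\eps_a})$. The map $\rho$, the bundles $L_1,\dots,L_k$ and the inputs in $I_0$ all come from $M'$. By \eqref{res}, the factors which do not come from $M'$ are
\[ \prod_{a>0}P_{m_a}\big(\t^{\eps_a}\ev_2^*\partial\y(q,L_1^{-1})\big),\]
with the cotangent lines $L_i'$ of $M'$ substituted for $q$. Now $D\to M'$ is a base change of the product of the maps $(M_{0,2}^{\eps_a}\times B)^{(m_a)}\to(X\times B)^{(m_a)}$, and power operations commute with push-forwards. Thus our term equals the push-forward from $M'$ of $\phi\,\t^{\delta'}\prod_{a\geq0}\x_a(L')^{\otimes m_a}$, where
\[ \x_0=\y,\qquad \x_a=(\ev_1)_*\big(\t^{\eps_a}\ev_2^*\partial\y(q,L_1^{-1})\big).\]
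Sum over $\delta'$ and $m_0,\dots,m_r$. Since $\sum_a\x_a\equiv\x$ modulo $F^{p+1}$, the binomial formula gives the right side of the theorem. \qed

\head{Corollary.} {\em $S_\t^{-1}\y=T_\t\,[S_\t^{-1}\y]_+$. In particular, $T_\t\K_+=S_\t^{-1}\K_+$.}

\head{Proof.} By \eqref{dd},
\[ S_\t^{-1}\y=[S_\t^{-1}\y]_++\llan\frac{\ev_2^*\y(L_1^{-1})}{e(q^{-1}L_1^{-1})}\rran_2.\]
Use \eqref{inv} and the case $(0,1,1)$ of the theorem. \qed

\section*{The string equation}

In K-theory the string equation says that $\J(\tau)=(1-q)\,T_\tau1$ for $\tau$ independent of $q$. It rests on the fact that a tree of rational curves has the same holomorphic Euler characteristic as a point. In other theories the nodes contribute (compare the string equation in the cobordism of $\M_{0,n}$, see \cite{EB}). It turns out that the whole discrepancy can be absorbed into the input. Put
\[ b(q,L):=\beta(q^{-1}\oplus q^{-1}L^{-1}).\]

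\head{Proposition 1} (string equation). {\em Let $\t=\tau\in F^1E(X)$, and let $\bb_\tau:=\langle\!\langle b(q,L_1)\rangle\!\rangle_1\in F^1\K_+$. Then}
\[ \J(\tau)=z\,T_\tau(1-\bb_\tau).\]

\head{Proof.} Consider the universal curve $\pi:\C=M_{0,2}^\delta\to M_{0,1}^\delta$, and write $L$ for $L_1$ on the base. Each node cuts off a {\em branch}, the part of the curve which does not contain the first point. Let $L_-$ and $L_+$ be the cotangent lines at the node to the branch and to the rest. The locus of nodes is
\[ \mathcal Z=\coprod_\eps M_{0,2}^{\delta-\eps}\times_XM_{0,1}^\eps.\]
Contracting all branches gives a map $c$ from $\C$ to a $\PP^1$-bundle with a section $s$. We can write this bundle as $\PP(V)$, where $0\to\O\to V\to L^{-1}\to0$ and $s=\PP(\O)$. We claim that
\begin{equation}\label{mum} c_*1=1+(c|_{\mathcal Z})_*\,b(L_+,L_-).\end{equation}

By base change it suffices to treat $X=\PP^N$. Then the base is smooth, and the smoothing parameters of the nodes are part of a local coordinate system. Let $\C_w$ be the family of nodal curves obtained by contracting all branches of weight at most $w$ (cf.\ \cite{MM}). By stability, the branches of weight $w$ become disjoint smooth rational curves in $\C_{w-1}$. Near its node such a branch is the locus $x=\xi=0$ in $\{xy=\xi\}$, where $\xi$ is the smoothing parameter. Hence $\C_{w-1}\to\C_w$ is the blow-up along a smooth center $\{x=\xi=0\}$, isomorphic to the weight $w$ part of $\mathcal Z$. The normal bundle of the center is an extension with factors $L_+^{-1}$ and $L_+^{-1}L_-^{-1}$. Applying Lemma 2(a) for $w=1,2,\dots$ in turn proves \eqref{mum}.

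On $\C$ we have $L_1=\pi^*L\otimes\O(s)=c^*\O(1)$, and this restricts to $L$ on $\mathcal Z$. So \eqref{mum} and Lemma 2(b) for $N=q^{-1}V$ give
\[ \pi_*\frac1{e(q^{-1}L_1^{-1})}=\frac1{z\,e(q^{-1}L^{-1})}+b(q,L)+\frac{(\pi|_{\mathcal Z})_*\,b(L_+,L_-)}{e(q^{-1}L^{-1})}.\]
Since $\tau$ does not involve $q$, the class $\tau^\delta$ on $\C$ is a pull-back by $\pi$. Multiply by it, push forward to $X$, and sum over $\delta$. On the left we get $T_\tau1-1-\tau/z$, because the type $(0,1)$, for which $M_{0,2}^\delta=X$, does not occur as a universal curve. The first term on the right gives $\J(\tau)/z-1-\tau/z$, and the second gives $\bb_\tau$. In the third, integration over the branch produces the input $\bb_\tau(L_+)$, so it gives $T_\tau\bb_\tau-\bb_\tau$. Hence $T_\tau1=\J(\tau)/z+T_\tau\bb_\tau$. \qed

\section*{The ruling}

In \cite[Appendix 2]{CG1} and \cite{G7}, ruling is derived from the ancestor formula by a dimension count on $\M_{0,n}$. On the quotient by a symmetric group, Euler classes need not even be nilpotent. The following lemma replaces the count.

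\head{Lemma 3.} {\em Let $k=1$ or $2$, and $k+m\geq3$. The bundle $\bigoplus_{i>k}L_i$ on $[\M_{0,k+m}/S_m]$ has a section without zeros.}

\head{Proof.} For $j\geq2$, let $\omega_j$ be the section of $\omega_C(x_1+x_j)$ with residue $1$ at $x_j$. The formulas
\[ s_i:=\sum_{j\neq1,i}\omega_j(x_i)\in L_i,\qquad i>k,\]
define an $S_m$-invariant section. Take a component of $C$ farthest from $x_1$, with a coordinate $w$ whose pole is at $x_1$ or at the node leading to it. The other special points on this component are $r\geq2$ marked points $x_j$, with coordinates $w_j$. If $k=2$ and $x_2$ is among them, arrange that $w_2=0$. On this component $\omega_j=dw/(w-w_j)$ for these $r$ indices, and $\omega_j=0$ for the others. Summing over the points with $i>k$ on the component, we find
\[ \sum_iw_i\frac{s_i}{dw}=\sum_{i\neq j}\frac{w_i}{w_i-w_j}=\binom r2\neq0.\]
So some $s_i$ is non-zero. \qed

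\medskip
By the {\em two-point functions} at $\t$ we mean the push-forwards $\sum_\delta(\ev_1\times\ev_2)_*(\phi(L_1,L_2)\,\t^\delta)$ from $M_{0,2}^\delta$, for all $\phi$. By \eqref{inv} they determine $S_\t^{-1}$ and $T_\t$.

\head{Proposition 2.} {\em Let $\t,\vv\in F^1\K_+$ and $\x=[S_\t^{-1}z\vv]_+$. Then the two-point functions at $\t+\x$ and at $\t$ coincide, and}
\[ \J(\t+\x)=\J(\t)+zS_\t^{-1}\vv.\]

\head{Proof.} Expand the $k$-point functions at $\t+\x$, for $k=1,2$, by the binomial formula. When $k+m\geq3$, the term of degree $m$ in $\x$ is a push-forward of $\langle\!\langle\phi;\x(L)\rangle\!\rangle_{0,k,m}$. By Theorem 1 we may replace $\x(L)^{\otimes m}$ with $(z\vv)(\bar L)^{\otimes m}$. Since $e(q)$ divides $z$ and $P_m$ is multiplicative, this class is divisible by $e(\bigoplus_{i>k}\bar L_i)$, which is zero by Lemma 3. For $k=2$ only $m=0$ remains. For $k=1$ we are left with $\J(\t+\x)=\J(\t)+T_\t\x$, and $T_\t\x=zS_\t^{-1}\vv$ by the Corollary of Theorem 1. \qed

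\head{Theorem 2.} {\em Let $X$ be a projective manifold and $E$ a theory satisfying (A1)--(A5). The range of the J-function $F^1\K_+\to\K$ is
\[ \L=\bigcup_{\tau\in F^1E(X)}z\,S_\tau^{-1}\big(1+F^1\K_+\big).\]
More precisely, every $\t\in F^1\K_+$ is uniquely of the form
\[ \t=\tau+[S_\tau^{-1}z\vv]_+,\qquad \tau=:\T(\t)\in F^1E(X),\quad \vv\in F^1\K_+,\]
and $\J$ maps the fiber $\T^{-1}(\tau)$ onto the member of the union indexed by $\tau$. The two-point functions are constant on this fiber. In particular, $T_\t\K_+=S_\tau^{-1}\K_+$ at all of its points.}

\head{Proof.} By Lemma 1, $(\tau,\vv)\mapsto\tau+z\vv$ is a filtered isomorphism of $F^1E(X)\oplus F^1\K_+$ with $F^1\K_+$. The difference $[S_\tau^{-1}z\vv]_+-z\vv$ is a sum of terms which are biadditive in $\tau^\delta\in F^1$ and $\vv\in F^1$. By the binomial formula, $\tau\mapsto\tau^\delta$ preserves congruences modulo $F^p$. Hence the difference is a contraction, and $(\tau,\vv)$ exists and is unique.

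Define $\w_\tau\in1+F^1\K_+$ by $[S_\tau^{-1}\w_\tau]_+=1-\bb_\tau$. Proposition 1 and the Corollary of Theorem 1 give $\J(\tau)=zS_\tau^{-1}\w_\tau$. By Proposition 2, the two-point functions at $\t$ equal those at $\tau$, and
\[ \J(\t)=zS_\tau^{-1}(\w_\tau+\vv).\]
As $\vv$ varies, $\w_\tau+\vv$ runs through $1+F^1\K_+$. \qed

\head{Remark.} The assertion about two-point functions is the analogue of the Dijkgraaf--Witten relation \cite{DW}. In \cite{G7} the rulings are written as whole subspaces $zS_\tau^{-1}\K_+$. The series $\J$ need not converge outside $F^1\K_+$, so we work, as in \cite{GT}, with formal germs. The terms of degree $m\geq2$ in the proof of Proposition 2 vanish, however, for every $\vv\in\K_+$. In this sense the whole subspace consists of values of $\J$.

\section*{Example: $X=pt$}

For $t\in F^1E(pt)$, put
\[ \Sym(t/z):=\sum_{n\geq0}\int_{BS_n}\frac{P_n(t)}{e(q^{-1}\otimes\CC^n)}\in\K.\]
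The denominators are invertible by Lemma 2(b), since the argument for \eqref{inv} applies to $\O(1)$ on $[\PP(\CC^n)/S_n]$. In rational K-theory $\Sym(t/z)=\exp\sum_{k>0}\Psi^k(t)/k(1-q^k)$, and the next result becomes that of \cite{G3}.

\head{Proposition 3.} {\em In every theory satisfying (A1)--(A5),}
\[ \L_{pt}=\bigcup_{t\in F^1E(pt)}z\,\Sym(t/z)\,\big(1+F^1\K_+\big).\]

\head{Proof.} We vary the weights of the marked points, a device used in K-theory in \cite{ACHL}. Let $H^k_{a,n}$ be Hassett's space \cite{Ha} of rational curves with $1+a$ points of weight $1$ and $n$ light points of weight $1/k$, divided by $S_a\times S_n$. It is non-empty when $a+n/k>1$. With $V_n=\CC^n/\CC$ and $\x\in F^1\K_+$, set
\[ \J^k(\x):=z+\x+\sum_{n=1}^k\int_{BS_n}\frac{P_n(t)}{e(q^{-1}V_n)}+\sum_{a,n}\int_{H^k_{a,n}}\frac{\x(L)^{\otimes a}P_n(t)}{e(q^{-1}L_1^{-1})}.\]
Then $\J^1(\x)=\J(t+\x)$. We claim that for $k\geq2$
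\begin{equation}\label{wall} \J^{k-1}(\x)=\J^k(\x+\y_k),\qquad \y_k:=\int_{BS_k}P_k(t)\,\beta(q^{-1}V_k)\in F^k.\end{equation}

Suppose $a+n/k>1$. The reduction map $H^{k-1}_{a,n}\to Y:=H^k_{a,n}$ preserves the cotangent lines at points of weight $1$. It blows up the loci $Z_I$ where a set $I$ of $k$ light points coincide \cite{Ha}. On $Z_I$ these points form a new point of weight $1$, and the normal bundle is $L^{-1}V_k$, with $L$ the cotangent line there. The loci are transversal for disjoint sets $I$, and do not meet otherwise.

Let $Y'\to Y$ be the cover of degree $r=\binom nk$ which selects $I$, and let $c$ be the blow-up of $Y'$ along $i:Z_I\to Y'$. By transversality, the reduction map is the base change of $c^{(r)}$ by the natural map $Y\to Y'^{(r)}$. By Lemma 2(a), it therefore pushes $1$ to the pull-back of $P_r(1+i_*\beta(L^{-1}V_k))$. The $j$th term of the binomial expansion comes from the stack of curves with $j$ selected collisions, where $P_n(t)$ restricts to $P_{n-jk}(t)P_j(P_k(t))$. Pushing forward along the base change of $(BS_k\times B)^{(j)}\to B^{(j)}$ leaves $j$ new points of weight $1$ with the input $\y_k(L)^{\otimes j}$. This accounts for the last sum in $\J^k(\x+\y_k)$.

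The only other space in $\J^{k-1}$ is $H^{k-1}_{0,k}=[\PP(V_k)/S_k]$, on which $L_1=\O(1)$. By Lemma 2(b) it contributes $\int_{BS_k}P_k(t)/e(q^{-1}V_k)+\y_k$. This proves \eqref{wall}.

Iterating \eqref{wall} and letting $k\to\infty$, we obtain
\[ \J\Big(t-\sum_{k\geq2}\y_k\Big)=z\,\Sym(t/z).\]
Since $\K_+=E(B)$ and $S_\tau^{-1}$ is $E(B)$-linear, the ruling through this point consists of its multiples by $1+F^1\K_+$. All rulings occur, because $t\mapsto\T(t-\sum\y_k)$ is the identity plus a contraction. \qed

\section*{K-theory and Morava E-theory}

For $Y=[U/G]$, let $K(Y)$ be either the Grothendieck ring of perfect complexes, or the topological K-theory $K^0_{G_c}(U(\CC))$, where $G_c\subset G$ is a maximal compact subgroup. The latter does not depend on the presentation, since $G/G_c$ is equivariantly contractible for every compact subgroup of $G$. Let $\gL$ be a $\lambda$-ring with a multiplicative filtration such that $\lambda^n(F^p)\subset F^{np}$, containing the Novikov monomials $Q^d\in F^{|d|}$ as line elements. Novikov rings and rings of symmetric functions, over $\ZZ$ or $\QQ$, are examples.

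Let $\EE$ be the Morava E-theory of a formal group of finite height $h$ over an algebraic extension of a finite field, of any characteristic. Put $\EE(Y):=\EE^0(EG\times_GU(\CC))$. By Ando \cite{An} and Zhu \cite{Zh}, there is an $H_\infty$ map from periodic complex cobordism to $\EE$. We fix one.

\head{Theorem 3.} {\em The functors
\[ \varprojlim_p\,K(Y)\otimes_\ZZ\gL/F^p\qquad\text{and}\qquad \EE(Y)[[Q,x_1,\dots,x_s]]\]
carry push-forwards and power operations satisfying (A1)--(A5). Hence Theorems 1 and 2 and Proposition 3 hold for them.}

\head{Proof.} {\em Coefficients.} Suppose (A1)--(A4) are known for $K$. Axioms (A1)--(A3) are identities, and survive tensoring with $\gL$. For $\nu\in\gL$, put $P_n(\nu)=\sum_{\mu\vdash n}[V_\mu]\otimes s_\mu(\nu)$, where $V_\mu$ are the irreducible representations of $S_n$ and $s_\mu$ the Schur operations. On sums of line elements these are tensor powers, so they satisfy the identities of (A4) by the splitting principle.

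Sequences of classes on $Y^{(n)}$, $n\geq0$, beginning with $1$ form a group under the transfer product. The map $(a,\nu)\mapsto(P_n(a)P_n(\nu))_n$ into this group is biadditive by the projection formula, and so defines $P_n$ on $K(Y)\otimes\gL$. The identities of (A4) hold for decomposable tensors, and pass to sums by the binomial formula and base change. The Jacobi--Trudi formula gives $s_\mu(F^p)\subset F^{|\mu|p}$, so we may complete and obtain (A5). For $\EE$ we filter by degree in $Q$ and $x$, and argue in the same way with $P_n(\nu)=\nu^n$ for monomials $\nu$. It remains to check (A1)--(A4) for $K$ and $\EE$.

\smallskip
{\em Algebraic K-theory.} In characteristic $0$, direct images under proper quasi-smooth maps preserve perfect complexes and satisfy (A1); see \cite{Kh}. Axiom (A2) follows from $[\O_0]=[\O_\infty]$ on $\PP^1$, and (A3) is clear. Put $P_n[A]=[A^{\boxtimes n}]$. A cofiber sequence $A'\to A\to A''$ induces a filtration on $A^{\boxtimes n}$ whose quotients are induced from $A'^{\boxtimes i}\boxtimes A''^{\boxtimes j}$. Hence $P_n$ is well defined and obeys the binomial formula. The rest of (A4) holds for complexes, the statement on push-forwards being the K\"unneth formula.

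\smallskip
Now let $E$ be topological K-theory or $\EE$. It has Thom classes $U_V$ and power operations, which satisfy $P_n(U_V)=U_{V^{(n)}}$ and all identities of (A4) involving only pull-backs and transfers for finite coverings \cite{At,BMMS}. We construct the other push-forwards in three steps. All topological choices are made $G_c$-equivariantly.

\smallskip
{\em Finite maps} (cf.\ \cite{BFM}). Let $Y\subset Z$ be a quasi-smooth closed embedding with normal bundle $N$. Locally $Y$ is the derived zero locus of functions $f_a$ which give a frame of $N^*$. Extend $N$ to a neighborhood which deformation retracts onto $Y$. Call a continuous section of the extension {\em defining} if near each point of $Y$ it has the form $\sum f_ae_a$, where the $e_a$ are continuous and restrict on $Y$ to the dual frame. This does not depend on the $f_a$, because two systems of equations are related by a matrix which restricts on $Y$ to the transition matrix of $N^*$.

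Defining sections exist. Indeed, take an algebraic section of a bundle $V$ whose components generate the derived ideal of $Y$. Then $N\subset V|_Y$, and we project the section to the extension of $N$. Defining sections form a convex set, and near $Y$ they vanish exactly on $Y$. Pulling back $U_N$ by one of them thus gives a canonical class $\theta\in E(Z,Z\setminus Y)$. The push-forward is multiplication by $\theta$.

Pull-backs and symmetric powers of defining sections are defining. This gives base change and compatibility with $P_n$, and the projection formula is evident. For $Y\subset Y'\subset Z$, split $N=N_{Y/Y'}\oplus N_{Y'/Z}$. A defining section remains so if we replace its second component by a defining section for $Y'\subset Z$, and its first component is defining for $Y\subset Y'$. So the classes $\theta$ multiply, and push-forwards compose.

A finite quasi-smooth map $Y\to Z$ lifts to a closed embedding $\psi$ into a vector bundle $V$ over $Z$. We multiply by $\theta$ and apply the inverse Thom isomorphism of $V$. Given a second lift $\psi'$, the family $(\psi,c\psi')$, $c\in\CC$, shows that $\psi$ and $(\psi,\psi')$ give the same result, so the choice is immaterial. The listed properties carry over. For a composition $Y\to Y'\to Z$ one uses $Y\subset V|_{Y'}\subset V\oplus V'$. For coverings we recover the usual transfer.

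\smallskip
{\em Smooth proper maps.} Let $\pi:W\to Z$ be such a map between smooth stacks. Topologically it is a bundle of compact orbifolds, and its diagonal $\Delta$ is finite and quasi-smooth. We need a fiber integral $\int_\pi$, defined after any base change and for pairs in the base, natural and linear over the base, with
\begin{equation}\label{int} \int_\pi\Delta_*1=1,\qquad \int_\pi\int_{\pi'}=\int_{\pi\times_Z\pi'},\qquad P_n\int_\pi=\int_{\pi^{(n)}}P_n.\end{equation}
In K-theory take the index of the fiberwise Dolbeault complex. The first identity holds because $\Delta_*1$ is the class of the sheaf $\Delta_*\O$, whose direct image is $\O$. The other two hold because the Dolbeault complex of a product is the graded tensor product of those of the factors.

For $\EE$, let $\mathcal H$ be the local system of $K(h)$-local $\EE$-modules formed by the homology spectra of the fibers. Classes on $W$ are maps $\mathcal H\to\EE$, and $\Delta_*1$ defines a map $\mathcal H\to\mathcal H^\vee$. This map is an equivalence, which is orbifold Poincar\'e duality (cf.\ \cite{Ch,AMS}). Indeed, $\Delta_*1$ is supported over the diagonal of the coarse space. So it maps the homology of each open subset of a fiber to its cohomology with compact supports, naturally in the subset. For a chart $[\CC^r/\Gamma]$ this is, up to the Thom isomorphism, the pairing on $B\Gamma$ given by the transfer along the diagonal, which is $K(h)$-locally perfect \cite{St}. The Mayer--Vietoris argument for a finite good cover gives the claim.

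Let $\mu:\EE\to\mathcal H$ be the section corresponding to $1$, and put $\int_\pi a=a\circ\mu$. The first identity of \eqref{int} holds, and it characterizes $\mu$. By the previous step, the diagonal classes of $\pi\times_Z\pi'$ and $\pi^{(n)}$ are $\Delta_*1\times\Delta'_*1$ and $P_n(\Delta_*1)$. Hence the corresponding sections are $\mu\otimes\mu'$ and $\mu^{\boxtimes n}$, which gives the other two identities.

\smallskip
{\em Admissible maps.} For $f=\pi i$ with $i:Y\to W$ finite, put $f_*=\int_\pi i_*$. By naturality and linearity, fiber integrals commute with finite push-forwards in the base. Let $\pi':W'\to Z$ be another map of the same kind as $\pi$, and $j:Y\to W'$ any map over $Z$. Then $(i,j):Y\to W\times_ZW'$ is the graph of $j$ followed by $i\times1$. The graph is a base change of the diagonal of $\pi'$, so \eqref{int} gives
\[ \int_{\pi'}(i,j)_*=i_*.\]
Taking for $j$ a second factorization, we see that $f_*$ is well defined. If $g=\pi'i'$ and $gf=\pi i$, then
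\[ g_*f_*=\int_{\pi'}i'_*\int_\pi(i,f)_*=\int_\pi\int_{\pi'}(i,i'f)_*=(gf)_*.\]
The rest of (A1) and (A4) holds for both factors of $f$, and hence for $f$. Axiom (A2) is homotopy invariance. Our Euler classes are the usual ones, so (A3) follows from the group law. \qed

\medskip
In K-theory these push-forwards agree with the ones defined by Lee's virtual structure sheaf \cite{Le}. For the algebraic theory see \cite{MR}. In the topological one, scaling the algebraic section of $V$ to infinity degenerates its graph to the normal cone inside $N$, and $\theta$ becomes the intersection of that cone with the zero section. So for topological K-theory and $\gL\supset\QQ$, our $\J$ and $S^{-1}_\tau$ are those of \cite{G7}. The map $\T$, which is obtained there from the implicit function theorem, has a closed form.

\head{Corollary.} {\em In algebraic or topological K-theory, for any $\gL$ as above, the range of the permutation-equivariant J-function is the disjoint union
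\[ \L=\coprod_\tau\,(1-q)\,S_\tau^{-1}(1+F^1\K_+),\]
and $\J(\t)$ lies on the ruling with}
\[ \tau=\sum_{d,n}Q^d\,(\ev_1)_*\Big(\O^{vir}_{X_{0,2+n,d}}\otimes L_1^{-1}\otimes\bigotimes_{i=3}^{n+2}\ev_i^*\t(L_i)\Big)^{S_n}.\]

\head{Proof.} The polynomials $1-q^r$ have leading and constant coefficients $\pm1$, so the Laurent polynomial part of an element of $\K$ is defined over $\ZZ$. For $\J(\t)$ it equals $1-q+\t$. Thus $\J$ is injective, and the rulings are disjoint. The displayed sum is a push-forward of a two-point function, so by Theorem 2 we may compute it at $\T(\t)$ instead of $\t$. There the type $(0,1)$ contributes $\T(\t)$. The other types contribute nothing, because \eqref{mum} with $\beta=0$ gives $\pi_*L_1^{-1}=\int_{\PP(V)}\O(-1)=0$. \qed

\end{document}
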